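\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CP}{\mathcal P}
\newcommand{\CD}{\mathcal D}
\newcommand{\CA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Warped coorbit spaces without admissibility]{Warped coorbit spaces without admissibility---An exact criterion and the geometry it forces}
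\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holighaus and Voigtlaender identified warped coorbit spaces with decomposition spaces for $(d+1)$-admissible warping functions and $1\le p,q\le\infty$. We give a necessary and sufficient condition for this identification, for every smooth diffeomorphism and all $0<p,q\le\infty$. We also decide when the identification forces the affine geometry that admissibility provides. The induced covering must be equivalent to a structured one precisely when $p<1$, or when $d=1$ and $p\in\{1,\infty\}$. For $p<1$ the proof uses Freiman's theorem. For $d\ge3$ we construct a warping function that satisfies the identification for all $p\ge1$, although its covering is not equivalent to that of any admissible warping function.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{warped time-frequency system} \cite{HWB,HV1} is built from one prototype function and one change of frequency coordinates. Let $D\subset\R^d$ be open, let $\Phi\colon D\to\R^d$ be a $C^\infty$-diffeomorphism, and put $w=|\det \mathrm D\Phi^{-1}|$. A prototype $0\ne\theta\in C_c^\infty(\R^d)$ generates the functions
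\[
 g_{y,\omega}=(\F^{-1}g_\omega)(\cdot-y),\qquad
 g_\omega=w(\Phi(\omega))^{-1/2}\,\theta\big(\Phi(\cdot)-\Phi(\omega)\big),\qquad (y,\omega)\in\R^d\times D.
\]
Two scales of smoothness spaces are attached to $\Phi$. The coorbit spaces $\Co_\theta(\Phi,L^{p,q}_\kappa)$, in the spirit of \cite{FR}, measure the voice transform $\langle f,g_{y,\omega}\rangle$ in a weighted mixed Lebesgue norm. The decomposition spaces \cite{FG,BN,V2} cut $\widehat f$ into pieces along a covering of $D$ and take a weighted $\ell^q$-norm of the $L^p$-norms of the resulting parts of $f$.

Identifications of coorbit spaces with decomposition spaces are known for $\alpha$-modulation spaces \cite{DFRST} and for wavelet coorbit spaces \cite{FV,FvV}, in the wavelet case also for quasi-Banach exponents \cite{V1}. For warped systems, the identification is due to Holighaus and Voigtlaender \cite[Theorem~1]{HV2}. Their theorem covers $1\le p,q\le\infty$ and assumes that $\Phi$ is $(d+1)$-admissible. Here \emph{$k$-admissibility} means that $A=\mathrm D\Phi^{-1}$ has positive determinant and that $\sigma\mapsto A(\tau)^{-1}A(\tau+\sigma)$ is bounded, together with its derivatives up to order $k$, by a submultiplicative weight independent of $\tau$. Thus $\Phi$ is, on each cell of the induced covering, an affine map followed by a uniformly smooth one.

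In all these results, an affine geometry is supplied from the outset. Here we assume nothing of this kind. We determine exactly when the identification holds, and in which cases it forces such a geometry.

\subsection{Main results}

Fix $\delta>0$ and $r>\sqrt d/2$. For $\tau\in\R^d$ and $R>0$ write
\[
 Q(\tau,R)=\Phi^{-1}(B_R(\tau)),\qquad \theta_\tau=\theta\big(\Phi(\cdot)-\tau\big)\in C_c^\infty(D).
\]
As in \cite{HV2}, the covering induced by $\Phi$ is $\CQ_\Phi=(Q_k)_{k\in\Z^d}$, where $Q_k=Q(\delta k,\delta r)$. We denote the Fourier multiplier norm on $L^p$ by $\|\cdot\|_{M_p}$.

\begin{definition}
We say that $\Phi$ satisfies \emph{condition $(\mathrm M_p)$} if, for every $\theta\in C_c^\infty(\R^d)$,
\begin{align*}
 &\sup_\tau\|\theta_\tau\|_{M_p}<\infty &&\text{in the case }1\le p\le\infty,\\
 &\sup_\tau|Q(\tau,R)|^{1/p-1}\,\|\F^{-1}\theta_\tau\|_{p}<\infty\quad\text{for all }R>0 &&\text{in the case }0<p<1.
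\end{align*}
\end{definition}

Our first result is proved in Section~\ref{sec:ident}. The spaces in it are defined in Section~\ref{sec:prelim}. Equality of spaces always includes equivalence of the quasi-norms.

\begin{maintheorem}\label{thm:1}
Let $\Phi\colon D\to\R^d$ be any $C^\infty$-diffeomorphism and let $0<p,q\le\infty$. Let $\kappa\colon D\to(0,\infty)$ be such that $u=(\kappa\circ\Phi^{-1})\,w^{1/q-1/2}$ is moderate, and put $u_k=u(\delta k)$. The following are equivalent.
\begin{enumerate}
\item $\Phi$ satisfies $(\mathrm M_p)$.
\item $\CQ_\Phi$ is a $p$-decomposition covering, and for every $0\neq\theta\in C_c^\infty(\R^d)$,
\[
 \Co_\theta(\Phi,L^{p,q}_\kappa)=\CD(\CQ_\Phi,L^p,\ell^q_u).
\]
\item There is a decomposition space $\CD(\CP,L^p,\ell^q_v)$, for some covering $\CP$ of $D$ and some weight $v$, which equals $\Co_\theta(\Phi,L^{p,q}_\kappa)$ for every $0\neq\theta\in C_c^\infty(\R^d)$.
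\end{enumerate}
\end{maintheorem}

In particular, the identification holds on the whole range $1\le p,q\le\infty$ if and only if $(\mathrm M_1)$ holds. Every $(d+1)$-admissible $\Phi$ satisfies $(\mathrm M_1)$; see Remark~\ref{rem:adm}.

For $p\ge1$, the proof of Theorem~\ref{thm:1} needs no geometry. For $p<1$ it does, because the convolution inequality for band-limited functions involves the volume of a convex set containing the spectrum. Condition $(\mathrm M_p)$ only involves the volume of the cells, whose shape is unknown. The following rigidity theorem closes this gap.

\begin{maintheorem}\label{thm:2}
Let $0<p<1$, and suppose that intersecting members of $\CQ_\Phi$ have uniformly comparable measure. Suppose also that there are $\varphi_k\in C_c^\infty(Q_k)$ with $\sum_k\varphi_k=1$ on $D$ and
\begin{equation}\label{eq:BN}
 \sup_k|Q_k|^{1/p-1}\,\|\F^{-1}\varphi_k\|_p<\infty .
\end{equation}
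Then $\CQ_\Phi$ is equivalent to a structured covering.
\end{maintheorem}

Borup and Nielsen \cite[Proposition~1]{BN} showed that structured coverings carry partitions of unity satisfying \eqref{eq:BN} for all $p<1$. Theorem~\ref{thm:2} is a converse for warped coverings, and it needs only one value of $p$. We prove it in Section~\ref{sec:rigid}. Our use of the Balog--Szemer\'edi--Gowers and Freiman theorems there is inspired by the work of Green and Sanders on the idempotent theorem \cite{GS}. Connectedness of the cells is converted into convexity by a theorem of Banakh, Jab\l o\'nska and Jab\l o\'nski \cite{BJJ}.

Section~\ref{sec:examples} determines the exact extent of this rigidity. Following \cite{HV2}, we call $\Phi$ a \emph{warping function} if $\det\mathrm D\Phi^{-1}$ is positive and moderate.

\begin{maintheorem}\label{thm:3}
Let $d\ge1$ and $0<p\le\infty$.
\begin{enumerate}
\item If $p<1$, or if $d=1$ and $p\in\{1,\infty\}$, then $(\mathrm M_p)$ implies that $\CQ_\Phi$ is equivalent to a structured covering.
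\item In all other cases, there is a $C^\infty$-diffeomorphism $\Phi$ satisfying $(\mathrm M_p)$ for which $\CQ_\Phi$ is not equivalent to any structured covering.
\item In {\rm(2)}, $\Phi$ can be taken to be a warping function if $d\ge3$, or if $d=2$ and $1<p<\infty$.
\end{enumerate}
\end{maintheorem}

For $d=1$, every warping function induces a covering equivalent to a structured one. We do not know whether part (3) extends to the one remaining case, $d=2$ and $p\in\{1,\infty\}$.

\subsection{Notation and conventions}

We write $|E|$ for Lebesgue measure, $\#E$ for cardinality, and $E^{+n}=E+\dots+E$ for the $n$-fold sumset. Balls are open, and $B_R=B_R(0)$. We put $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\F f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. Fourier multipliers are written
\[
 m[f]=\F^{-1}(m\widehat f\,).
\]
Functions on $D$ are extended by zero. A positive measurable function $u$ on $\R^d$ is \emph{moderate} if $u(\sigma)\lesssim u(\tau)$ for $|\sigma-\tau|\le1$. Implied constants never depend on the location $\tau$ or on the index of a cell.

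\section{Preliminaries}\label{sec:prelim}

\subsection{Warped coorbit spaces}

The reservoir of abstract coorbit theory is not available for general $\Phi$. We therefore work in the space $Z'(D)$ of inverse Fourier transforms of distributions on $D$. On it, the voice transform is given by \cite[Section~4.3]{HV2}
\[
 V_{\theta,\Phi}f(y,\omega)=w(\Phi(\omega))^{-1/2}\;\overline{\theta}_{\Phi(\omega)}[f](y).
\]
We let $\Co_\theta=\Co_\theta(\Phi,L^{p,q}_\kappa)$ consist of all $f\in Z'(D)$ for which
\begin{equation}\label{eq:conorm}
 \|f\|_{\Co_\theta}:=\Big\|\kappa(\omega)\,\|V_{\theta,\Phi}f(\cdot,\omega)\|_p\Big\|_{L^q(D,d\omega)}
 =\Big\|u(\tau)\,\big\|\overline\theta_\tau[f]\big\|_p\Big\|_{L^q(\R^d,d\tau)}
\end{equation}
is finite. Under the hypotheses of \cite{HV2}, this is the coorbit space considered there, embedded canonically into $Z'(D)$; see Remark~\ref{rem:adm}.

We use three classical inequalities. Let $0<p\le1$, and let $m\in C_c^\infty(\R^d)$ be supported in a set $E$. With $g=\F^{-1}m$ we have $\|g\|_\infty\le|E|\,\|g\|_1\le|E|\,\|g\|_\infty^{1-p}\|g\|_p^p$, and hence
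\begin{equation}\label{eq:nik}
 \|m\|_\infty\le\|\F^{-1}m\|_1\le|E|^{1/p-1}\|\F^{-1}m\|_p .
\end{equation}
In particular, $(\mathrm M_p)$ for some $p<1$ implies $(\mathrm M_1)$, which in turn implies $(\mathrm M_p)$ for all $p\ge1$. If $E$ is an ellipsoid and $h\in L^p$ has spectrum in $E$, then
\begin{equation}\label{eq:conv}
 \|m[h]\|_p\le C_{d,p}\,|E|^{1/p-1}\|\F^{-1}m\|_p\,\|h\|_p .
\end{equation}
This is \cite[Section~1.5.1]{Tr} after an affine change of variables. If $E$ is a cube of side $L$, the Plancherel--P\'olya inequality \cite[Section~1.3.3]{Tr} gives
\begin{equation}\label{eq:PP}
 \sum_{x\in\Z^d}|\F^{-1}m(x/L)|^p\le C_{d,p}\,L^d\,\|\F^{-1}m\|_p^p .
\end{equation}

\begin{lemma}\label{lem:baire}
Let $X$ be the Fr\'echet space of smooth functions supported in a fixed closed ball. Let $N\colon X\to[0,\infty)$ be absolutely homogeneous and lower semicontinuous, with $N^s$ subadditive for some $s>0$. Then $N(\chi)\lesssim\|\chi\|_{C^M}$ for some $M$.
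\end{lemma}

\begin{proof}
By Baire's theorem, $N$ is bounded on a nonempty open set. By subadditivity it is bounded on a neighborhood of $0$.
\end{proof}

\subsection{Decomposition spaces and coverings}

Let $\CP=(P_i)_{i\in I}$ be a covering of $D$ by nonempty open subsets, and put $i^*=\{l:P_l\cap P_i\ne\emptyset\}$. We use the following terminology from \cite{FG,BN,V2}.
\begin{itemize}
\item $\CP$ is \emph{admissible} if $\sup_i\#i^*<\infty$.
\item An admissible $\CP$ is \emph{semi-structured} if $P_i=b_i+T_iP_i'$, where the sets $P_i'$ are uniformly bounded, the matrices $T_i$ are invertible, and $\|T_i^{-1}T_l\|\lesssim1$ for $l\in i^*$.
\item It is \emph{structured} if moreover all $P_i'$ equal one set $P'$, and the sets $b_i+T_iP''$ cover $D$ for some open $P''$ with $\overline{P''}\subset P'$.
\item Two admissible coverings are \emph{equivalent} if there is $N$ such that each member of either lies in the union of the neighbors of order at most $N$ of one member of the other.
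\end{itemize}

\begin{definition}
An admissible covering $\CP$ is a \emph{$p$-decomposition covering} if there are $\varphi_i\in C_c^\infty(P_i)$ with $\sum_i\varphi_i=1$ on $D$ such that
\begin{itemize}
\item $\sup_i\|\varphi_i\|_{M_p}<\infty$, in the case $p\ge1$;
\item $\CP$ is semi-structured and $\sup_i|\det T_i|^{1/p-1}\|\F^{-1}\varphi_i\|_p<\infty$, in the case $p<1$.
\end{itemize}
Given a weight $v$ with $v_i\asymp v_l$ for $l\in i^*$, the space $\CD(\CP,L^p,\ell^q_v)$ consists of all $f\in Z'(D)$ for which $\|f\|_{\CD}=\big\|(v_i\|\varphi_i[f]\|_p)_i\big\|_{\ell^q}$ is finite.
\end{definition}

The space does not depend on the partition of unity, by the multiplier bound or by \eqref{eq:conv}. For $p\le1$ and $p=\infty$, this is the definition of \cite{V2}. For $1<p<\infty$ we ask for boundedness in $M_p$, as the general framework of \cite{FG} permits. The papers \cite{V2,HV2} ask for boundedness in $M_1$, which gives the same space whenever such a partition exists.

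It is convenient to express equivalence to a structured covering directly in terms of $\Phi$.

\begin{definition}
We call $\Phi$ \emph{coarsely affine} if there are $R_0>0$ and invertible matrices $T_\tau$ such that, for all $\tau\in\R^d$ and $R>0$,
\begin{equation}\label{eq:affine}
 \Phi^{-1}(\tau)+T_\tau B_1\subset Q(\tau,R_0),\qquad Q(\tau,R)\subset\Phi^{-1}(\tau)+C_R\,T_\tau B_1 .
\end{equation}
\end{definition}

These inclusions imply $\|T_\tau^{-1}T_\sigma\|\lesssim_R1$ for $|\sigma-\tau|\le R$, and also
\begin{equation}\label{eq:hull}
 |\conv Q(\tau,R)|\lesssim_R|Q(\tau,R_0)| .
\end{equation}

\begin{lemma}\label{lem:affine}
$\Phi$ is coarsely affine if and only if $\CQ_\Phi$ is equivalent to a structured covering.
\end{lemma}

\begin{proof}
Assume \eqref{eq:affine} and put $E_\xi=T_{\Phi(\xi)}B_1$. Take a maximal family $(\xi_i)$ in $D$ for which the sets $\xi_i+\eps E_{\xi_i}$ are disjoint. If $\eps$ is small, maximality and the bound on $\|T_\tau^{-1}T_\sigma\|$ show that the sets $\xi_i+\frac12E_{\xi_i}$ cover $D$. By a comparison of volumes, each $Q(\tau,R)$ contains $O_R(1)$ of the points $\xi_i$. Hence $(\xi_i+E_{\xi_i})_i$ is a structured covering. Each of its members lies in some $Q(\tau,R_0)$, and each $Q_k$ is connected and meets boundedly many members. So the two coverings are equivalent.

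Conversely, let $\CQ_\Phi$ be equivalent to a structured covering $\CP$. Choose $i$ with $\xi=\Phi^{-1}(\tau)\in b_i+T_iP''$. Then $\xi+cT_iB_1\subset P_i\subset Q(\tau,R_0)$ for fixed $c,R_0>0$. The connected set $Q(\tau,R)$ meets $O_R(1)$ members of $\CP$, so it lies in $\xi+C_RT_iB_1$.
\end{proof}

\section{Rigidity of the covering induced by $\Phi$ for $p<1$}\label{sec:rigid}

In this section we assume the hypotheses of Theorem~\ref{thm:2}. Put $\rho=2\delta r$ and $V(\tau)=|Q(\tau,\rho)|$. Cells with adjacent indices intersect, and $Q(\tau,\rho)$ contains a cell. Hence $|Q_k|\asymp_RV(\tau)$ for $|\delta k-\tau|\le R$, and $|Q(\tau,R)|\lesssim_RV(\tau)$.

Let $\psi_{\tau,R}$ be the sum of those $\varphi_k$ for which $Q_k$ meets $Q(\tau,R)$. Then
\begin{equation}\label{eq:plateau}
 \psi_{\tau,R}=1\ \text{ on }Q(\tau,R),\qquad\supp\psi_{\tau,R}\subset Q(\tau,R+\rho).
\end{equation}
By \eqref{eq:BN}, \eqref{eq:nik} and the bounded overlap of the cells,
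\begin{equation}\label{eq:psibounds}
 \|\psi_{\tau,R}\|_\infty\le B,\qquad\|\F^{-1}\psi_{\tau,R}\|_1\le B(1+R)^d,\qquad\|\F^{-1}\psi_{\tau,R}\|_p\lesssim_RV(\tau)^{1-1/p},
\end{equation}
where $B\ge1$ is independent of $\tau$ and $R$.

We first split such functions into boundedly many pieces, each almost invariant under a set of translations of measure $\gtrsim V(\tau)$. These sets may be unrelated for different pieces. We then show that only one piece is present on the connected set $Q(\tau,R)$. This gives the outer ellipsoids in \eqref{eq:affine}, and a packing argument gives the inner ones.

\subsection{Splitting into almost invariant pieces}

The following statement combines the Balog--Szemer\'edi--Gowers theorem with Freiman's theorem for torsion-free groups; see \cite[Chapters~2 and~5]{TV}. We write $\mathcal E(S)$ for the number of solutions of $x_1+x_2=x_3+x_4$ in $S$.

\begin{theorem}\label{thm:freiman}
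For each $K\ge1$ there is $K'$ with the following property. If $S\subset\Z^d$ is finite and nonempty and $\mathcal E(S)\ge(\#S)^3/K$, then at least $\#S/K'$ elements of $S$ lie in a progression
\[
 \{x_0+n_1x_1+\dots+n_sx_s:0\le n_i<L_i\}\subset\Z^d,\qquad s\le K',\quad L_1\cdots L_s\le K'\,\#S .
\]
\end{theorem}

\begin{lemma}\label{lem:split}
Fix $0<p<1$, $C\ge1$, $J\in\mathbb N$ and $\eps=1/100$. Consider a sequence of tuples $(V,\psi_1,\dots,\psi_J)$, with $0<V\le1$ and $\psi_j\in C^\infty(\T^d)$, in which every $\psi=\psi_j$ satisfies
\[
 \|\psi\|_\infty\le C,\qquad\|\psi\|_1\le CV,\qquad\sum_{x\in\Z^d}|\widehat\psi(x)|^p\le CV^{p-1}.
\]
Along a subsequence there are a fixed number $N$, symmetric open neighborhoods $W_1,\dots,W_N$ of $0$ in $\T^d$ with $|W_a|\gtrsim V$, and symmetric probability densities $\mu_1,\dots,\mu_N$, such that the following hold for each $\psi=\psi_j$, uniformly in $\xi\in\T^d$.
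\begin{enumerate}
\item[(a)] $\big|\psi(\xi)-\sum_a\psi*\mu_a(\xi)\big|\le3\eps$ and $\sum_a|\psi*\mu_a(\xi)|\le\|\widehat\psi\|_{\ell^1}+1$.
\item[(b)] $|\psi*\mu_a(\xi+h)-\psi*\mu_a(\xi)|\le4\eps$ for $h\in W_a^{+2d}$.
\item[(c)] $\mu_a\{h:|\psi(\xi+h)-\psi*\mu_a(\xi)|>8\eps\}=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|\widehat\psi|\le CV$, and therefore $\|\widehat\psi\|_{\ell^1}\le C^2$.

\emph{Step 1: the large spectrum.} Let $S=\{x:|\widehat\psi(x)|>\lambda V\}$, where $C\lambda^{1-p}=\eps/2$. Then $\#S\lesssim1/V$ and $\sum_{x\notin S}|\widehat\psi(x)|\le\eps/2$. Given $S'\subset S$, let $P$ be the trigonometric polynomial whose coefficients are the phases of $\widehat\psi$ on $S'$. Then
\[
 \lambda V\,\#S'\le\int\psi\,\overline P\le\|\psi\|_{4/3}\|P\|_4\le CV^{3/4}\,\mathcal E(S')^{1/4}.
\]
So $\mathcal E(S')\gtrsim(\#S')^3$ whenever $\#S'>\eps/(2CV)$. By Theorem~\ref{thm:freiman} we can then remove from $S'$ a set of $\gtrsim1/V$ elements lying in a progression of bounded rank and size $O(1/V)$. Starting from $S$, we reach after boundedly many steps a remainder with at most $\eps/(2CV)$ elements.

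Do this for each $\psi_j$ and pass to a subsequence. We obtain a fixed number $N_0$ of sets $S_a$, each contained in such a progression, with
\begin{equation}\label{eq:rest}
 \sum_{x\notin\bigcup_aS_a}|\widehat\psi(x)|\le\eps\qquad(\psi=\psi_1,\dots,\psi_J).
\end{equation}

\emph{Step 2: the sets $W_a$.} For a progression as in Theorem~\ref{thm:freiman}, put $L_0=1$. For $M\in\mathbb N$ consider the Bohr set
\[
 \{h\in\T^d:\operatorname{dist}(h\cdot x_i,\Z)<(ML_i)^{-1}\text{ for }0\le i\le s\}.
\]
By the pigeonhole principle its measure is at least $\prod_i(ML_i)^{-1}\gtrsim_MV$. On it, $|e(h\cdot x)-1|\le2\pi(s+1)/M$ for all $x$ in the progression. Put $\eta=\eps/(2dC^2)$. Taking $M$ large, we obtain sets $W_a$ with $|W_a|\gtrsim V$ and $|e(h\cdot x)-1|\le2^{-N_0}\eta$ for $h\in W_a$ and $x\in S_a$.

Suppose that for some $a\ne b$ there are, along a subsequence, sets $Y=W_a\cap(\xi+W_b)$ with $|Y|\gtrsim V$. Pass to that subsequence, and replace $(S_a,W_a)$ and $(S_b,W_b)$ by the single pair $(S_a\cup S_b,\,Y-Y)$. This at most doubles the bound on $|e(h\cdot x)-1|$. After at most $N_0$ such steps we are left with $N$ pairs satisfying \eqref{eq:rest} and
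\begin{equation}\label{eq:bohr}
 |e(h\cdot x)-1|\le\eta\quad(h\in W_a,\ x\in S_a),\qquad\sup_\xi|W_a\cap(\xi+W_b)|=o(V)\quad(a\ne b).
\end{equation}

\emph{Step 3: the estimates.} Let $\nu_a=\mathbf 1_{W_a}/|W_a|$, $\mu_a=\nu_a*\nu_a$ and $t_a=\widehat{\mu_a}$. Then $0\le t_a\le1$, and $t_a\ge1-2\eta$ on $S_a$. For $a\ne b$, \eqref{eq:bohr} gives
\begin{equation}\label{eq:orth}
 \sum_xt_a(x)t_b(x)\le\|\mu_a*\mu_b\|_\infty\le\|\nu_a*\nu_b\|_\infty=o(1/V).
\end{equation}
Hence $\sum|\widehat\psi|\,t_at_b=o(1)$. By the Cauchy--Schwarz inequality, also $\sum|\widehat\psi|\min(t_a,t_b)=o(1)$. Now
\[
 0\le\sum_at_a-\max_at_a\le\sum_{a<b}\min(t_a,t_b),\qquad\sum_x|\widehat\psi|\,(1-\max_at_a)\le\eps+2\eta C^2\le2\eps .
\]
This proves (a), after discarding finitely many terms of the sequence.

The left side of (b) is at most $\sum_x|\widehat\psi|\,t_a\,|e(h\cdot x)-1|$. The set $S_a$ contributes at most $2d\eta C^2=\eps$. A set $S_b$ with $b\ne a$ contributes $o(1)$, since $t_a\le2t_at_b$ there. The remaining $x$ contribute at most $2\eps$. This proves (b).

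Finally, $\mu_a$ is carried by $W_a^{+2}$. For $h$ in this set, (a) and (b) give
\[
 |\psi(\xi+h)-\psi*\mu_a(\xi)|\le7\eps+\sum_{b\ne a}|\psi|*\mu_b(\xi+h).
\]
The $\mu_a$-mean of the last sum is at most $\|\psi\|_1\sum_{b\ne a}\|\mu_a*\mu_b\|_\infty$, which is $o(1)$ by \eqref{eq:orth}. Markov's inequality gives (c).
\end{proof}

\subsection{The convex hull of a cell}

\begin{proposition}\label{prop:hull}
For every $R>0$, the set $K(\tau,R)=\conv\big(Q(\tau,R)-Q(\tau,R)\big)$ satisfies $|K(\tau,R)|\lesssim_RV(\tau)$.
\end{proposition}

\begin{proof}
Write $Q=Q(\tau,R)$ and $V=V(\tau)$. Choose $\xi_0,\dots,\xi_d\in Q$ for which $\Delta=|\det(\xi_1-\xi_0,\dots,\xi_d-\xi_0)|$ is at least half its supremum. By Cramer's rule, $Q\subset\xi_0+\sum_i[-2,2](\xi_i-\xi_0)$, so $|K(\tau,R)|\le8^d\Delta$.

By \cite[Theorem~4]{BJJ}, if $\Gamma_1,\dots,\Gamma_d\subset\R^d$ are compact connected sets with $0,y_i\in\Gamma_i$, then $|\Gamma_1+\dots+\Gamma_d|\ge|\det(y_1,\dots,y_d)|$. Applied to paths in $Q-\xi_0$, this gives $\Delta\le|Q^{+d}|$. It thus suffices to show that $|Q^{+d}|\lesssim_RV$. Suppose instead that $|Q^{+d}|/V\to\infty$ along a sequence of points $\tau$.

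Put $\psi_j=\psi_{\tau,R+(j-1)\rho}$ for $1\le j\le J$. By \eqref{eq:plateau}, all $\psi_j$ equal $1$ on $Q$, and $\psi_{j+1}=1$ on $\supp\psi_j$. The bounds \eqref{eq:psibounds} and the ratio $|Q^{+d}|/V$ are invariant under affine changes of the frequency variable. So we may assume that all supports lie in $(-\frac1{2d},\frac1{2d})^d$, and view the $\psi_j$ as functions on $\T^d$. The measure of $Q^{+d}$ is then the same in $\T^d$ as in $\R^d$. By \eqref{eq:PP}, $\|\widehat{\psi_j}\|_{\ell^1}\le C_1j^d$, with $C_1$ independent of $\tau$, $j$ and $J$. Fix $J\ge3$ such that
\begin{equation}\label{eq:J}
 \big(1+\tfrac1{3B}\big)^{J-2}>C_1J^d+1 .
\end{equation}
By \eqref{eq:PP} and \eqref{eq:psibounds}, Lemma~\ref{lem:split} applies. Put $\omega=\eps/(NB)$, and go so far along the subsequence that the measures in (c) are smaller than $\omega$.

\emph{Only one piece is present at each point.} Fix $\xi\in Q$ and let
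\[
 \CA_j=\big\{a:\mu_a\{h:\psi_j(\xi+h)\ne0\}>\omega\big\},\qquad n_j=\#\CA_j .
\]
Then $\CA_j\subset\CA_{j+1}$, and
\begin{equation}\label{eq:absent}
 \sum_{a\notin\CA_j}|\psi_j*\mu_a(\xi)|\le NB\omega=\eps .
\end{equation}
Let $j<J$ and $a\in\CA_j$. Then some $h$ with $\psi_j(\xi+h)\ne0$ lies outside the exceptional set in (c) for $\psi_{j+1}$. Since $\psi_{j+1}(\xi+h)=1$, we get
\begin{equation}\label{eq:present}
 |\psi_{j+1}*\mu_a(\xi)-1|\le8\eps\qquad(a\in\CA_j).
\end{equation}
Now apply the first part of (a) to $\psi_{j+1}(\xi)=1$. The indices $a\in\CA_{j+1}\setminus\CA_j$ contribute at most $B$ each in modulus, so
\[
 (1-8\eps)\,n_j-B(n_{j+1}-n_j)\le1+4\eps .
\]
If $n_j\ge2$, it follows that $n_{j+1}\ge(1+\frac1{3B})n_j$. Thus $n_1\ge2$ would imply $n_{J-1}>2(C_1J^d+1)$, by \eqref{eq:J}. But \eqref{eq:present} and the second part of (a) give $n_{J-1}/2\le C_1J^d+1$. Hence $n_1\le1$.

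By (a) and \eqref{eq:absent} for $\psi_1$, there is therefore exactly one index $a=a(\xi)$ with $|\psi_1*\mu_a(\xi)|\ge1-4\eps$. All other indices satisfy $|\psi_1*\mu_a(\xi)|\le\eps$.

\emph{Conclusion.} The functions $\psi_1*\mu_a$ are continuous and $Q$ is connected, so $a(\xi)$ is a constant $a$ on $Q$. By (b),
\[
 Q+W_a^{+2d}\subset E:=\{|\psi_1*\mu_a|\ge1/2\},\qquad|E|\le2\|\psi_1\|_1\lesssim V .
\]
Take a maximal set $X\subset Q$ for which the translates $\xi+W_a$, $\xi\in X$, are disjoint. Then $\#X\le|E|/|W_a|\lesssim1$ and $Q\subset X+W_a^{+2}$. Hence $Q^{+d}\subset X^{+(d-1)}+E$, and $|Q^{+d}|\lesssim V$ along the subsequence. This is a contradiction.
\end{proof}

\subsection{Inscribed ellipsoids}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By John's theorem and Proposition~\ref{prop:hull}, there is an ellipsoid $T_\tau B_1\subset K(\tau,\rho)$ with $|\det T_\tau|\asymp V(\tau)$. For $R\ge\rho$, the convex set $K(\tau,R)$ contains this ellipsoid and has comparable volume. So it lies in $C_RT_\tau B_1$. This gives the second inclusion in \eqref{eq:affine}, and also $\|T_\tau^{-1}T_\sigma\|\lesssim_R1$ for $|\sigma-\tau|\le R$.

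We claim that there is $c>0$ such that, for all $\tau$ and all symmetric open convex sets $K\subset T_\tau B_1$,
\begin{equation}\label{eq:density}
 \big|Q(\tau,2\rho)\cap(\Phi^{-1}(\tau)+K)\big|\ge c\,|K| .
\end{equation}
Normalize so that $\Phi^{-1}(\tau)=0$ and $T_\tau$ is the identity. Then $B_1$ and the support of $\psi=\psi_{\tau,\rho}$ lie in a cube of fixed side $L$. On this cube $\psi(h)=\sum_xc_x\,e(x\cdot h/L)$, where $\sum|c_x|^p\lesssim1$ by \eqref{eq:PP}. As $p<1$, there is a set $S$ of bounded cardinality with $\sum_{x\notin S}|c_x|\le1/4$.

By the pigeonhole principle there is a set $Y\subset\frac12K$, with $|Y|\ge c|K|$, on which each $e(x\cdot h/L)$ with $x\in S$ oscillates by at most $(4\sum|c_x|)^{-1}$. For $h\in Y-Y\subset K$ we get $|\psi(h)-\psi(0)|\le3/4$. Since $\psi(0)=1$, such $h$ lie in $\supp\psi\subset Q(\tau,2\rho)$. This proves \eqref{eq:density}.

Choose an integer $n>2^d/c$ and put $R_0=4\rho n$. Then choose $\eps_0>0$, independent of $\tau$, such that $K=\eps_0T_\tau B_1$ lies in $T_\sigma B_1$ whenever $|\sigma-\tau|\le R_0$. Let $\xi=\Phi^{-1}(\tau)$, and suppose that $\xi+K\not\subset Q(\tau,R_0)$. The set $\xi+K$ is connected and $\overline{Q(\tau,R_0)}$ is a compact subset of $D$. So $\xi+K$ contains points $\xi_j\in D$ with $|\Phi(\xi_j)-\tau|=4\rho j$, for $1\le j\le n$.

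The sets $Q(\Phi(\xi_j),2\rho)$ are disjoint. By \eqref{eq:density}, each occupies measure at least $c|K|$ in $\xi+2K$. This contradicts $nc>2^d$. Thus \eqref{eq:affine} holds with the matrices $\eps_0T_\tau$, and Lemma~\ref{lem:affine} completes the proof.
\end{proof}

\section{The identification with decomposition spaces}\label{sec:ident}

We now prove Theorem~\ref{thm:1}. The implication $(2)\Rightarrow(3)$ is trivial.

\subsection{Sufficiency of $(\mathrm M_p)$}\label{sub:suff}

Assume $(\mathrm M_p)$. Choose $\phi\in C_c^\infty(B_{\delta r})$ with $\sum_k\phi(\cdot-\delta k)=1$, and put $\varphi_k=\phi_{\delta k}$. For $p\ge1$, this partition shows that $\CQ_\Phi$ is a $p$-decomposition covering. For $p<1$, \eqref{eq:nik} and $(\mathrm M_p)$ give
\[
 \|\phi\|_\infty\le|Q(\tau,\delta r)|^{1/p-1}\|\F^{-1}\phi_\tau\|_p\lesssim_R\Big(\frac{|Q(\tau,\delta r)|}{|Q(\tau,R)|}\Big)^{1/p-1}.
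\]
So intersecting cells have comparable measure, Theorem~\ref{thm:2} applies, and $\Phi$ is coarsely affine. In particular $|\det T_\tau|\asymp_R|Q(\tau,R)|$ for $R\ge\delta r$. Hence $\CQ_\Phi$ is a $p$-decomposition covering, with the matrices $T_{\delta k}$.

Apply Lemma~\ref{lem:baire} to the supremum in $(\mathrm M_p)$. For $p<1$, use in addition \eqref{eq:conv} with the ellipsoid $\Phi^{-1}(\tau)+C_RT_\tau B_1$. For every $R$ we obtain $M$ such that
\begin{equation}\label{eq:mult}
 \|\chi_\tau[h]\|_p\lesssim_R\|\chi\|_{C^M}\|h\|_p\qquad\text{if }\chi\in C_c^\infty(B_R)\text{ and }\supp\widehat h\subset Q(\tau,R).
\end{equation}

Let $\theta\ne0$ and $f\in Z'(D)$. Put $F(\tau)=\|\overline\theta_\tau[f]\|_p$, which is lower semicontinuous by Fatou's lemma. We have $\overline\theta_\tau[f]=\sum_k\overline\theta_\tau[\varphi_k[f]]$, where only the indices with $|\delta k-\tau|\le R$ contribute, for some fixed $R$. By \eqref{eq:mult},
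\[
 F(\tau)\lesssim\sum_{|\delta k-\tau|\le R}\|\varphi_k[f]\|_p .
\]
Since $u$ is moderate, \eqref{eq:conorm} gives $\|f\|_{\Co_\theta}\lesssim\|f\|_{\CD}$.

For the converse, choose a ball $B_{2\eps}(\sigma_0)$ on whose closure $\theta$ has no zero. Write $\phi$ as a finite sum of functions $\phi^l\in C_c^\infty(B_\eps(\sigma_l))$, $l\ge1$. For $\sigma\in B_\eps(\sigma_l-\sigma_0)$, the functions $\chi^{l,\sigma}=\phi^l/\overline\theta(\cdot-\sigma)$ form a bounded subset of $C_c^\infty(\R^d)$, and
\[
 \phi^l_{\delta k}=\chi^{l,\sigma}_{\delta k}\cdot\overline\theta_{\delta k+\sigma}.
\]
Thus \eqref{eq:mult} gives $\|\phi^l_{\delta k}[f]\|_p\lesssim F(\delta k+\sigma)$ for every such $\sigma$. Taking the $L^q$-norm in $\sigma$ and summing over $l$, we get $\|\varphi_k[f]\|_p\lesssim\|F\|_{L^q(B_R(\delta k))}$ for some fixed $R$. These balls have bounded overlap, so $\|f\|_\CD\lesssim\|f\|_{\Co_\theta}$. This proves $(1)\Rightarrow(2)$. \qed

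\subsection{Necessity of $(\mathrm M_p)$}

Assume (3), and let $(\varphi_i)$ be the partition of unity belonging to $\CP$. Condition $(\mathrm M_2)$ always holds, so let $p\ne2$. The first step adapts the test functions that Voigtlaender used to compare two decomposition spaces \cite[Section~6]{V2}.

\begin{lemma}\label{lem:sub}
We have $v_i\asymp u(\Phi(\xi))$ for $\xi\in P_i$. Moreover, each set $Q(\tau_0,R)$ meets $O_R(1)$ of the sets $P_i$.
\end{lemma}

\begin{proof}
Fix $\gamma\ne0$ with $0\le\widehat\gamma\in C_c^\infty(\R^d)$. Let $\xi_j\in P_{i_j}$ for $1\le j\le n$, where the sets $i_j^*$ are pairwise disjoint. For $x_j\in\R^d$ and $c_j=\pm1$ put
\[
 f=\sum_jc_jf_j,\qquad f_j(x)=\eps^{d/p}\,e(\xi_j\cdot x)\,\gamma(\eps x-x_j).
\]
As $\eps\to0$, we have $\|m[f_j]-m(\xi_j)f_j\|_p\to0$, uniformly for $m$ in bounded subsets of $C_c^\infty(D)$. Indeed, $(m(\xi_j+\eps\,\cdot)-m(\xi_j))\widehat\gamma\to0$ in $C_c^\infty$. The $\varphi_i$ are uniformly bounded and sum to one, and each is nonzero at no more than one $\xi_j$. So, for small $\eps$,
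\[
 \|f\|_\CD\asymp\|(v_{i_j})_j\|_{\ell^q},\qquad
 \|f\|_{\Co_\theta}=\Big\|u(\tau)\,\Big\|\sum_jc_j\,\overline\theta(\Phi(\xi_j)-\tau)f_j\Big\|_p\Big\|_{L^q(d\tau)}+o(1).
\]
The case $n=1$ gives the first assertion.

Now suppose that all $\xi_j$ lie in $Q(\tau_0,R)$, and take $0\le\theta\le1$ with $\theta=1$ on $B_{R+1}$. Then $\|f\|_\CD\asymp_Ru(\tau_0)n^{1/q}$. If the $x_j$ are far enough apart, then $\|f\|_{\Co_\theta}\asymp_Ru(\tau_0)n^{1/p}$. This bounds $n$ unless $p=q$.

If $p=q$, take all $x_j=0$. For $p<\infty$, Khintchine's inequality shows that the mean of $\|f\|_{\Co_\theta}^p$ over the signs is $\asymp_Ru(\tau_0)^pn^{p/2}$. For $p=\infty$, the choice $c_j=1$ gives $\|f\|_{\Co_\theta}\asymp_Ru(\tau_0)\,n$. Since $p\ne2$, $n$ is bounded in both cases. As $\CP$ is admissible, any family of indices has a fixed proportion with disjoint neighbor sets, and the second assertion follows.
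\end{proof}

Fix $R\ge4$ and put $s=\min(1,p,q)$. For $p\ge1$, let $\mathcal H_{\tau_0}$ be the set of Schwartz functions $h$ with $\|h\|_p\le1$. For $p<1$, let $\mathcal H_{\tau_0}$ consist of the single distribution $h$ with $\widehat h\equiv|Q(\tau_0,R)|^{1/p-1}$. Since $R$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
 \sup_{\tau_0}\ \sup_{h\in\mathcal H_{\tau_0}}\|\theta_{\tau_0}[h]\|_p<\infty\qquad\text{for }\theta\in C_c^\infty(B_{R-3}).
\end{equation}

Let $I_0$ be the set of $i$ for which $P_i$ meets $Q(\tau_0,R)$, and put $\psi=\sum_{i\in I_0}\varphi_i$. We claim that
\[
 \|\psi[h]\|_\CD\lesssim_Ru(\tau_0)\qquad(h\in\mathcal H_{\tau_0}).
\]
For $p\ge1$, this follows at once from Lemma~\ref{lem:sub}. For $p<1$, \eqref{eq:conv} gives $\|\F^{-1}(\varphi_l\varphi_i)\|_p\lesssim|\det T_i|^{1-1/p}$. The boundedly many sets $P_i$, $i\in I_0$, cover the connected set $Q(\tau_0,R)$. So their determinants are mutually comparable, and hence $\gtrsim_R|Q(\tau_0,R)|$. The claim follows in this case too.

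If $\chi$ is supported in $\overline{B_{R-1}}$ and $\tau\in B_1(\tau_0)$, then $\chi_\tau\psi=\chi_\tau$. Applying (3) with the prototype $\overline\chi$ to $\psi[h]$, we find that
\[
 N(\chi):=\sup_{\tau_0}\ \sup_{h\in\mathcal H_{\tau_0}}\Big(\int_{B_1(\tau_0)}\|\chi_\tau[h]\|_p^s\,d\tau\Big)^{1/s}<\infty .
\]
By Lemma~\ref{lem:baire}, $N(\chi)\lesssim\|\chi\|_{C^M}$ for some $M$.

It remains to pass from averages in $\tau$ to the single point $\tau_0$. Fix such a $\chi$ with $\chi=1$ on $B_{R-2}$, and put $\chi^n(\sigma)=e(n\cdot\sigma/2R)\chi(\sigma)$ for $n\in\Z^d$. Then
\[
 \int_{B_1(\tau_0)}\sum_n(1+|n|)^{-Ms-d-1}\,\|\chi^n_\tau[h]\|_p^s\,d\tau\lesssim1 .
\]
So there is one point $\tau\in B_1(\tau_0)$, depending on $h$, at which $\|\chi^n_\tau[h]\|_p^s\lesssim(1+|n|)^{Ms+d+1}$ for all $n$. The function $\theta(\cdot+\tau-\tau_0)$ is supported in $B_{R-2}$. Its Fourier series writes it as $\sum_na_n\chi^n$, where the $a_n$ decay rapidly, uniformly in $\tau$ and $\tau_0$. Therefore $\theta_{\tau_0}=\sum_na_n\chi^n_\tau$, and
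\[
 \|\theta_{\tau_0}[h]\|_p^s\lesssim\sum_n|a_n|^s(1+|n|)^{Ms+d+1}\lesssim1 .
\]
This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:1}. \qed

\begin{remark}\label{rem:adm}
Let $\Phi$ be $k$-admissible with $k\ge d$, and put $F_\tau(\sigma)=A(\tau)^{-1}(\Phi^{-1}(\tau+\sigma)-\Phi^{-1}(\tau))$. On each ball, $F_\tau$ is bounded in $C^{k+1}$ and $(\mathrm DF_\tau)^{-1}$ is bounded, uniformly in $\tau$. So the functions $\theta\circ F_\tau^{-1}$ are supported in a fixed ball and bounded in $C^{k+1}$, and their Fourier transforms are $O((1+|x|)^{-k-1})$. They differ from $\theta_\tau$ by an affine change of variables. Hence $(\mathrm M_p)$ holds for all $p>d/(k+1)$.

For $k=d+1$ and $p,q\ge1$, Theorem~\ref{thm:1} thus yields the same decomposition space as \cite[Theorem~1]{HV2}. In particular, the two definitions of the coorbit space agree.
\end{remark}

\begin{remark}
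Condition $(\mathrm M_p)$ is not a property of the covering alone. The warping function $\Phi(\xi)=(\xi_1,\xi_2+\cos\xi_1^3)$ on $\R^2$ has $w=1$ and stays within distance $1$ of the identity. Yet it satisfies $(\mathrm M_p)$ only for $p=2$.

To see this, take $0\ne\chi\in C_c^\infty(-1,1)$, and let $\theta(\sigma)=\chi(\sigma_1)\sigma_2$ for $|\sigma_2|\le2$. Multiplying $\theta_{(n,0)}$ by $\chi(\xi_1-n)\chi(\xi_2)$ gives $\chi^2(\xi_1-n)\chi(\xi_2)(\xi_2+\cos\xi_1^3)$. The Fourier transform of $\chi^2(\xi_1-n)\cos\xi_1^3$ has $L^2$-norm $\asymp1$, and it is $O(n^{-1/2})$ by van der Corput's lemma. So its $L^p$-norm is $\gtrsim n^{1/p-1/2}$ for $1\le p<2$. The other exponents follow by duality and \eqref{eq:nik}.
\end{remark}

\section{Non-structured coverings in the Banach range}\label{sec:examples}

This section proves Theorem~\ref{thm:3}. The case $p<1$ was settled in Section~\ref{sub:suff}. By Lemma~\ref{lem:affine}, a counterexample only has to satisfy $(\mathrm M_p)$ and violate \eqref{eq:hull} for every choice of $R_0$.

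\subsection{Dimension one}

Let $d=1$. We may assume that $h=\Phi^{-1}$ is increasing. Suppose that $(\mathrm M_1)$, which is the same as $(\mathrm M_\infty)$, holds. Take $\theta\in C_c^\infty(-R-1,1)$ with $\theta=1$ on $[-R,0]$, and put $a=h(\tau+1)-h(\tau)$ and $b=h(\tau)-h(\tau-R)$. If $b>a$, then
\[
 \log\frac ba=\int_a^b\frac{\theta_\tau(h(\tau)-t)-\theta_\tau(h(\tau)+t)}t\,dt\lesssim\|\F^{-1}\theta_\tau\|_1,
\]
because the integrals $\int_a^b\sin(xt)\,dt/t$ are uniformly bounded. Hence $b\lesssim_Ra$. The same holds with left and right exchanged. So $\Phi$ is coarsely affine, with $T_\tau$ a small multiple of $a$. This completes the proof of part (1).

For $1<p<\infty$, the boundedness of the Hilbert transform gives the classical estimate
\begin{equation}\label{eq:BV}
 \|m\|_{M_p(\R)}\lesssim_p\|m\|_\infty+\operatorname{Var}m .
\end{equation}
Since $\operatorname{Var}\theta_\tau=\|\theta'\|_1$, \emph{every} diffeomorphism in dimension one satisfies $(\mathrm M_p)$. For $h(\tau)=\sinh(\tau^3+\tau)$ and each $R$, we have $|Q(\tau,R+1)|/|Q(\tau,R)|\to\infty$ as $\tau\to\infty$. So \eqref{eq:hull} fails.

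\subsection{Shears with corners}

Let $d=2$ and $1<p<\infty$. Take a smooth $G$ with $G(t)=t_+$ for $|t|\ge1/4$, and put
\[
 \Phi(\xi)=(\xi_1,\ \xi_2+g(\xi_1)),\qquad g(t)=\sum_{j\ge1}G\big(j(t-j)\big).
\]
Then $w=1$. The function $\sum_jj(t-j)_+$ is affine between consecutive integers, and $g$ differs from it by a function of variation $O(1)$ on each unit interval. If $\supp\theta\subset B_R$ and $I=[\tau_1-R,\tau_1+R]$, Fourier inversion of $\theta$ and \eqref{eq:BV} therefore give
\[
 \|\theta_\tau\|_{M_p}\le\int|\widehat\theta(y)|\,\|\mathbf 1_I\,e(y_2g)\|_{M_p(\R)}\,dy\lesssim_R\int|\widehat\theta(y)|(1+|y_2|)\,dy .
\]
So $(\mathrm M_p)$ holds. For $\tau=(j,0)$, the set $Q(\tau,1)$ contains the three points $(t,-g(t))$ with $t=j$ and $t=j\pm\frac12$. They span a triangle of area $\asymp j$ as $j\to\infty$, whereas $|Q(\tau,R)|=|B_R|$. Thus \eqref{eq:hull} fails.

\subsection{Cells with needles}

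All remaining cases of Theorem~\ref{thm:3} follow from the next result.

\begin{proposition}\label{prop:needle}
For each $d\ge2$ there is a $C^\infty$-diffeomorphism that satisfies $(\mathrm M_1)$ and is not coarsely affine. For $d\ge3$ it can be taken to be a warping function.
\end{proposition}

The idea is to add a long thin ellipse to each disc in a logarithmic system of polar coordinates. The multiplier bounds survive provided that $\Phi$ takes almost the same values on the two halves of this needle. We arrange this by compressing the angular variable. In dimension three, the whole modification fits into a thin slab, which lets us correct the Jacobian.

Recall that $\|m\|_{M_1}$ is the total variation of $\F^{-1}m$. This norm is submultiplicative. It does not increase under composition with an affine map, even between spaces of different dimensions. For $m$ supported in a fixed ball of $\R^n$ it is $\lesssim\|m\|_{C^{n+1}}$.

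Call a map $F$ \emph{$(C,M)$-tame} if
\[
 \|\theta(F-\tau)\|_{M_1}\le C\|\theta\|_{C^M}\qquad\text{for all }\tau\text{ and all }\theta\in C_c^\infty(B_1).
\]
A tame diffeomorphism satisfies $(\mathrm M_1)$, since every prototype is a finite sum of translates of such $\theta$. If $F$ is $(C,M)$-tame and $z$ is a linear function, then $(F,z)$ is $(C'C,M+2)$-tame, with $C'$ absolute. This follows by Fourier inversion of $\theta$ in its last variable. So it suffices to treat $d=2$ and $d=3$.

\begin{proof}[Proof of Proposition~\ref{prop:needle}]
\emph{Step 1: the base map.} Let $D_0=\R^2\setminus\{(0,y):y\le0\}$. Write $(x,y)=e^t(-\sin\alpha,\cos\alpha)$ with $|\alpha|<\pi$, and put
\[
 \Phi_0(x,y)=(t,a),\qquad a=\log\frac{\pi+\alpha}{\pi-\alpha}.
\]
The Jacobian $w_0=\det\mathrm D\Phi_0^{-1}\asymp e^{2t-|a|}$ is positive and moderate.

The map $\Phi_0$ is $(C,3)$-tame. Indeed, by dilation we may assume $\tau_1=0$, and bounded $\tau_2$ are covered by compactness. For large positive $\tau_2$, put $\lambda_0=e^{-\tau_2}$ and substitute $(x,y)=-(\lambda_0X_1,X_2)$. With $\beta=\arctan(\lambda_0X_1/X_2)$ we get
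\[
 t=\tfrac12\log(X_2^2+\lambda_0^2X_1^2),\qquad a-\tau_2=\log(2\pi-\beta)-\log(\beta/\lambda_0).
\]
On the support of $\theta(\Phi_0-\tau)$ we have $X_1\asymp X_2\asymp1$, and there both expressions are smooth up to $\lambda_0=0$. The case of negative $\tau_2$ is symmetric.

\emph{Step 2: the needle.} Fix $\lambda\ge100$, and let $s\in\R$ be an auxiliary variable. Take a smooth $\Lambda$ with $0\le\Lambda'\le1$, such that $\Lambda(b)=0$ for $b\le0$ and $\Lambda(b)=b-1$ for $b\ge2$. Put
\[
 \ell=\log\big(1+x^2/\lambda+\lambda y^2+\lambda s^2\big),\qquad t'=t-\Lambda(t-\ell).
\]
For fixed $(a,s)$ we have $\partial_t\ell>0$, and hence $\partial_tt'>0$. Moreover,
\begin{equation}\label{eq:min}
 \min(t,\ell)\le t'\le\min(t,\ell+1).
\end{equation}
Outside the set $\mathcal N=\{t>\ell\}$ we have $t'=t$. On $\mathcal N$, the inequality $e^t>1+x^2/\lambda+\lambda y^2+\lambda s^2$ yields $0<t<\log\lambda$, $|s|<1$ and $|\cos\alpha|<\lambda^{-1/2}$. So $|a|<2$ and $0\le t'\le\log\lambda$ on $\mathcal N$.

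Next we compress the angle. Choose smooth functions as follows.
\begin{itemize}
\item $P$ is nondecreasing, $P=0$ on $[-2,2]$, and $P(a)=a$ for $|a|\ge3$.
\item $0\le\zeta_0\le1$, $\zeta_0=1$ on $[-1,1]$, and $\supp\zeta_0\subset[-2,2]$.
\item $0\le\zeta\le1$, $\zeta=1$ on $[0,\log\lambda]$, and $\supp\zeta\subset I_\lambda:=[-2,\log\lambda+2]$. The derivatives of $\zeta$ are bounded independently of $\lambda$.
\end{itemize}
Put
\[
 a'=a+\zeta(t')\,\zeta_0(s)\,\big(P(a)-a\big).
\]
Then $a'=0$ on $\mathcal N$. Also $a'=a$ if $|a|\ge3$, and $|a'|\le3$ otherwise.

\emph{Step 3: the map $(x,y,s)\mapsto(t',a')$ is $(C,7)$-tame, with $C$ independent of $\lambda$.} Let $m=\theta(t'-\tau_1,a'-\tau_2)$. If $|\tau_2|>4$, then $m=\theta(\Phi_0-\tau)$, and Step 1 applies. So let $|\tau_2|\le4$, and introduce the linear functions
\[
 X=e^{-\tau_1}(x,y),\qquad Y=e^{-\tau_1/2}\big(x/\sqrt\lambda,\ \sqrt\lambda\,y,\ \sqrt\lambda\,s\big).
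\]
Then $a$ is a fixed function of $X$, and
\[
 T:=t-\tau_1=\log|X|,\qquad L:=\ell-\tau_1=\log(e^{-\tau_1}+|Y|^2),\qquad t'-\tau_1=T-\Lambda(T-L).
\]
Take a smooth $c$ with $c=1$ on $(-\infty,4]$ and $c=0$ on $[5,\infty)$. We claim that
\begin{equation}\label{eq:twoterms}
 m=c(T)\,\theta\big(T-\Lambda(T-L),\ a'-\tau_2\big)+(1-c(T))\,\theta(L+1,-\tau_2).
\end{equation}
Indeed, suppose that $T>4$ and that $m$ or $\theta(L+1,-\tau_2)$ is nonzero. Then $L<1$ by \eqref{eq:min}, so $T-L>2$. The point therefore lies in $\mathcal N$, with $t'-\tau_1=L+1$ and $a'=0$.

Now regard the right side of \eqref{eq:twoterms} as a function of independent variables $(X,Y,s)\in\R^6$. The first term vanishes unless $-1<T<5$, $|a|<5$ and $L>-2$. So it is supported where $X$ lies in a fixed compact subset of $D_0$, and its $C^7$-norm is $\lesssim\|\theta\|_{C^7}$. It does not depend on $Y$ for $|Y|^2\ge e^5$, nor on $s$ for $|s|\ge2$.

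Insert cutoffs $1=\chi+(1-\chi)$ in $Y$ and in $s$, with $\chi=1$ on $\{|Y|^2\le e^5\}$ and on $[-2,2]$, respectively. This writes the first term as a sum of four products. Each consists of fixed factors $1-\chi$ and one function of some of the variables, with uniformly bounded support and $C^7$-norm $\lesssim\|\theta\|_{C^7}$.

The second term is itself such a product: $c(T)$ is a fixed test function of $X$, and $\theta(L+1,-\tau_2)$ vanishes unless $-2<L<0$. So the $M_1(\R^6)$-norm of the right side is $\lesssim\|\theta\|_{C^7}$. Composing with the linear map $(x,y,s)\mapsto(X,Y,s)$ gives the assertion of this step.

\emph{Step 4: the model for $d=2$.} For $0<\eps<1$ put
\[
 H_s(t,a)=\big(t',\ (1-\eps)a'+\eps a\big).
\]
This map is the composition of $(t,a)\mapsto(t',a)$ with a map that fixes $t'$ and has derivative at least $\eps$ in $a$. So $H_s$ is an orientation preserving diffeomorphism of $\R^2$, depending smoothly on $s$. It is the identity outside $\mathcal B=I_\lambda\times[-3,3]$, and also for $|s|\ge2$.

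The difference $\theta(H_s\circ\Phi_0-\tau)-m$ is supported in the compact set $\Phi_0^{-1}(\mathcal B)\times[-2,2]$, and its $C^4$-norm is at most $C_\lambda\eps\|\theta\|_{C^5}$. Choosing $\eps=\eps(\lambda)$ small, we find that $(x,y,s)\mapsto H_s(\Phi_0(x,y))$ is $(C,7)$-tame, with $C$ independent of $\lambda$. So is its restriction $\Phi^\lambda=H_0\circ\Phi_0$ to $s=0$.

For $\Phi^\lambda$, \eqref{eq:min} shows that $Q(0,R)$ lies in the union of the disc $\{t<R\}$ and the ellipse $\{\ell<R\}$. Their areas are bounded independently of $\lambda$. On the other hand, $Q(0,5)$ contains the fixed open set $\{-1<t<0,\ |a|<1\}$ and the point $(\sqrt\lambda,0)$, at which $\ell=\log2$. Thus
\begin{equation}\label{eq:model}
 |Q(0,R)|\lesssim_R1,\qquad|\conv Q(0,5)|\gtrsim\sqrt\lambda .
\end{equation}

\emph{Step 5: the model for $d=3$.} Put
\[
 J(\sigma,s)=\frac{\det\mathrm D(H_s\circ\Phi_0)^{-1}(\sigma)}{w_0(\sigma)} .
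\]
This function is smooth and positive, and it equals $1$ outside $\mathcal B\times[-2,2]$. For small $\eta>0$ define $\Phi^\lambda(x,y,z)=(\sigma,Z)$ on $D_0\times\R$ by
\[
 \sigma=H_{z/\eta}(\Phi_0(x,y)),\qquad Z=z+\eta\,\zeta_0(z)\int_{-\infty}^{z/\eta}\big(J(\sigma,s)-1\big)\,ds .
\]
Keep $\sigma$ fixed. For $|z|\le1$ we have $\partial_zZ=J(\sigma,z/\eta)$. For $|z|\ge1$ we have $J(\sigma,z/\eta)=1$ and $\partial_zZ=1+O_\lambda(\eta)$. So, for small $\eta$, the map $\Phi^\lambda$ is a diffeomorphism onto $\R^3$, and
\begin{equation}\label{eq:jac}
 \det\mathrm D(\Phi^\lambda)^{-1}(\sigma,Z)=\frac{J(\sigma,z/\eta)}{\partial_zZ}\,w_0(\sigma)\in\big[\tfrac12w_0(\sigma),\,2w_0(\sigma)\big].
\end{equation}

By Step 4, the map $(x,y,z)\mapsto(\sigma,z)$ is $(C,9)$-tame, uniformly in $\lambda$ and $\eta$. Consider
\[
 \Delta=\theta\big((\sigma,Z)-\tau\big)-\theta\big((\sigma,z)-\tau\big).
\]
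It is supported in $\Phi_0^{-1}(\mathcal B)\times[-2,2]$. By the fundamental theorem of calculus, $\Delta=\eta\,E(x,y,z,z/\eta)$, where $\|E\|_{C^3}\lesssim_\lambda\|\theta\|_{C^4}$, and $\partial_sE(x,y,z,s)=0$ for $|s|\ge2$. So the derivatives in the next display are $O_\lambda(\eta+\mathbf 1_{|z|\le2\eta})\|\theta\|_{C^4}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
 \|\Delta\|_{M_1}\lesssim\sum_{|\beta|\le2,\ i\le1}\|\partial_{x,y}^\beta\partial_z^i\Delta\|_2\lesssim_\lambda\eta^{1/2}\|\theta\|_{C^4}.
\]
For $\eta=\eta(\lambda)$ small, $\Phi^\lambda$ is therefore $(C,9)$-tame with $C$ independent of $\lambda$, and $|Z-z|\le1$.

The estimates \eqref{eq:model} hold again. The first follows from \eqref{eq:jac}. For the second, $Q(0,5)$ contains the set $\{-1<t<0,\ |a|<1,\ |z|<1\}$ and the point $(\sqrt\lambda,0,0)$.

\emph{Step 6: gluing.} Call $\Phi_0$ for $d=2$, and $(\Phi_0,z)$ for $d=3$, the base map. The model $\Phi^\lambda$ agrees with the base map where $t\notin I_\lambda$, and it maps $\{t\in I_\lambda\}$ onto $I_\lambda\times\R^{d-1}$. Dilating $(x,y)$ by $e^c$ adds $c$ to the first coordinate of the base map.

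Choose $\lambda_j\to\infty$ and $c_j\to\infty$ so that the intervals $c_j+I_{\lambda_j}$ are separated by gaps of length at least $10j$. Where $t\in c_j+I_{\lambda_j}$, let $\Phi$ be the model $\Phi^{\lambda_j}$, with $(x,y)$ replaced by $e^{-c_j}(x,y)$ and with $c_j$ added to the first coordinate. Elsewhere, let $\Phi$ be the base map.

Then $\Phi$ is a $C^\infty$-diffeomorphism onto $\R^d$. For $\theta\in C_c^\infty(B_1)$, each $\theta_\tau$ is a dilate of the corresponding function for the base map or for a single model. So $\Phi$ is tame. By \eqref{eq:model}, the estimate \eqref{eq:hull} fails along $\tau=(c_j,0,\dots,0)$, whatever $R_0$ is. For $d=3$, \eqref{eq:jac} shows that $\Phi$ is a warping function.
\end{proof}

\begin{remark}
The spaces produced by Proposition~\ref{prop:needle} are not among those of \cite{HV2} when $p\ne2$. Suppose that one of them were a coorbit space, with the same exponents, of a $(d+1)$-admissible $\Phi'$ on the same domain. Apply Lemma~\ref{lem:sub} to both maps. Each cell of either covering then meets boundedly many cells of the other. As the cells are connected, $\CQ_\Phi$ and $\CQ_{\Phi'}$ would be equivalent. But $\CQ_{\Phi'}$ is equivalent to a structured covering \cite[Appendix~C]{HV2}.
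\end{remark}

\section{Conclusion}

For every smooth diffeomorphism and all $0<p,q\le\infty$, condition $(\mathrm M_p)$ decides whether the warped coorbit spaces of all prototypes form a single decomposition space. Below $p=1$, this condition forces the induced covering to be equivalent to a structured one. For $p\ge1$ and $d\ge2$ it does not, and the identification then reaches spaces that no admissible warping function produces. It remains open whether a planar example with moderate Jacobian exists at $p=1$.

\begin{thebibliography}{99}

\bibitem{BJJ} T.~Banakh, E.~Jab\l o\'nska, and W.~Jab\l o\'nski. The continuity of additive and convex functions which are upper bounded on non-flat continua in $\mathbb R^n$. \emph{Topol. Methods Nonlinear Anal.}, 54, 2019. arXiv:1805.01997.

\bibitem{BN} L.~Borup and M.~Nielsen. Frame decomposition of decomposition spaces. \emph{J. Fourier Anal. Appl.}, 13(1):39--70, 2007.

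\bibitem{DFRST} S.~Dahlke, M.~Fornasier, H.~Rauhut, G.~Steidl, and G.~Teschke. Generalized coorbit theory, Banach frames, and the relation to $\alpha$-modulation spaces. \emph{Proc. London Math. Soc.}, 96(2):464--506, 2008.

\bibitem{FG} H.~G. Feichtinger and P.~Gr\"obner. Banach spaces of distributions defined by decomposition methods, I. \emph{Math. Nachr.}, 123:97--120, 1985.

\bibitem{FR} M.~Fornasier and H.~Rauhut. Continuous frames, function spaces, and the discretization problem. \emph{J. Fourier Anal. Appl.}, 11(3):245--287, 2005.

\bibitem{FvV} H.~F\"uhr and J.~T. van Velthoven. Coorbit spaces associated to integrably admissible dilation groups. \emph{J. Anal. Math.}, 2021. arXiv:1903.11528.

\bibitem{FV} H.~F\"uhr and F.~Voigtlaender. Wavelet coorbit spaces viewed as decomposition spaces. \emph{J. Funct. Anal.}, 269(1):80--154, 2015.

\bibitem{GS} B.~Green and T.~Sanders. A quantitative version of the idempotent theorem in harmonic analysis. \emph{Ann. of Math.}, 168(3):1025--1054, 2008.

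\bibitem{HV1} N.~Holighaus and F.~Voigtlaender. Coorbit theory of warped time-frequency systems in $\mathbb R^d$. \emph{J. Fourier Anal. Appl.}, 2024. arXiv:2208.01342.

\bibitem{HV2} N.~Holighaus and F.~Voigtlaender. Smoothness spaces for warped time-frequency representations---Decomposition spaces and embedding relations. arXiv:2407.16595, 2024.

\bibitem{HWB} N.~Holighaus, C.~Wiesmeyr, and P.~Balazs. Continuous warped time-frequency representations---Coorbit spaces and discretization. \emph{Appl. Comput. Harmon. Anal.}, 47(3):975--1013, 2019.

\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Tr} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\bibitem{V1} F.~Voigtlaender. \emph{Embedding theorems for decomposition spaces with applications to wavelet coorbit spaces}. PhD thesis, RWTH Aachen University, 2015.

\bibitem{V2} F.~Voigtlaender. Embeddings of decomposition spaces. arXiv:1605.09705, 2016.

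\end{thebibliography}

\end{document}
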